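\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\W}{{\cal W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bZ}{\bar Z}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\pf}{\mn{\bf Proof.} }
\newcommand{\note}{\mn{\bf Note.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}

\title{Almost-complex structures of minimal energy\\
and the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bor,
Hern\'andez-Lamoneda and Salvai on energy minimizing orthogonal
almost-complex structures on compact conformally flat manifolds and
anti-self-dual 4-manifolds. It consists of one divergence computation
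in a unitary frame, followed by the Cauchy--Schwarz inequality for
sums of $3$ and of $n-1$ numbers. It uses no representation theory,
no Weitzenb\"ock formula and no decomposition of $\nabla\omega$ into
irreducible components.
\end{abstract}

\section{Introduction}

Let $(M^{2n},g)$, $n\geq 2$, be a compact Riemannian manifold without
boundary, with Levi-Civita connection $\nabla$ and scalar curvature
$s$. An almost-complex structure $J$ on $M$ is {\em orthogonal} if it
preserves $g$. Its K\"ahler form is $\omega=g(J\cdot,\cdot)$ and its
{\em energy} is
$$
E(J)=\int_M\|\nabla\omega\|^2,\qquad
\|\nabla\omega\|^2=\frac14\sum_{\alpha,\beta,\gamma}
\big((\nabla_{e_\alpha}\omega)(e_\beta,e_\gamma)\big)^2,
$$
where $(e_\alpha)$ is an orthonormal basis.\footnote{The factor
$\frac14$ makes $\|\nabla\omega\|$ the norm of the intrinsic torsion
$-\frac12J\nabla J$. This is the normalization in which the constants
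of [BHS] hold; any other multiplies all energies by a fixed number.}

The energy vanishes only for K\"ahler structures, and one would like
to recognize the minimizers when none of these is available. Bor,
Hern\'andez-Lamoneda and Salvai [BHS] found three types of structures
which minimize whenever $g$ is conformally flat, or anti-self-dual in
dimension 4. They computed the minimum in terms of
$$
C_g=\frac{n-1}{2n-1}\int_M s,
$$
and showed that if such a structure exists then all minimizers share
its type. The Cayley structure on the round $S^6$ is the best known
instance. Our purpose is to give a simpler proof of this result
(Theorem 1 below).

\bigskip

The argument of [BHS] starts from the Gray--Hervella decomposition
[GH] of $\nabla\omega$ into four $U_n$-irreducible components, with
energies $E_1,\ldots,E_4$. It quotes from [H] and [BH] a Bochner
formula which equates $2E_1-E_2+(n-1)E_4$ with a curvature integral,
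and evaluates that integral by invariant theory. The Bochner formula
now has several derivations. Fu and Zhou [FZ, \S2] combine the
Weitzenb\"ock formula for $\omega$ with Gauduchon's expressions for
the four components and their norms. Mart\'{\i}n Cabrera [MC, \S4]
takes the trace of an identity for $Ric-Ric^*$. Niedzia\l omski [N]
computes the divergence of the trace of the intrinsic torsion, and
then evaluates its quadratic invariants on each of the four
components.

All these routes pass through the four components and the coefficient
that each one carries. Our observation is that the theorem needs
neither. In a unitary frame $\nabla\omega$ is just two arrays of
complex numbers, $a$ and $b$, and the definition of the curvature
tensor leads in a few lines to
\begin{equation}\label{two}
E(J)=4\int_M\big(|a|^2+|b|^2\big),\qquad
C_g=4\int_M\big(|h|^2+|t|^2-|a|^2\big).
\end{equation}
Here each entry of $t$ is a sum of $3$ entries of $a$, and each entry
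of $h$ is a sum of $n-1$ entries of $b$. So $|t|^2\leq3|a|^2$ and
$|h|^2\leq(n-1)|b|^2$, and the theorem follows. The minimizing types
appear as the cases of equality, and dimension 6 is exceptional
because there $3=n$.

\bigskip

The second formula in (\ref{two}) is equivalent to the known Bochner
formula; what we offer is a direct derivation, in a form which makes
the decomposition unnecessary. The closest earlier work is [N]. The
vector field whose divergence we take is, up to sign, the
$(0,1)$-part of the one used there, and the idea goes back to
Walczak's formula for a pair of complementary distributions [Wa].
Combining such a formula with an elementary quadratic inequality is
also how Brito [Br] showed that the Hopf vector fields minimize energy
on $S^3$. The curvatures that occur are the isotropic curvatures of
Micallef and Moore [MM].

Section 2 contains the whole proof. The only result it takes for
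granted is the standard splitting of the curvature tensor into its
Weyl and Schouten parts. In Section 3 we check the constants on two
examples from [BHS].

\section{A divergence formula}

Fix an orthogonal almost-complex structure $J$, and extend
$g=\la\cdot,\cdot\ra$ and all other tensors complex multilinearly. The
$\pm\im$-eigenbundles $T^{1,0}$, $T^{0,1}$ of $J$ are {\em isotropic}:
$g$ vanishes on each of them. Let $Z_1,\ldots,Z_n$ be a local unitary
frame of $T^{1,0}$, so that $\la Z_j,Z_k\ra=0$ and
$\la Z_j,\bZ_k\ra=\delta_{jk}$. From
$(\nabla_X\omega)(U,V)=\la\nabla_X(JU),V\ra+\la\nabla_XU,JV\ra$ we get
\begin{equation}\label{nabla}
(\nabla_X\omega)(Z_j,Z_k)=2\im\,\la\nabla_XZ_j,Z_k\ra,\qquad
(\nabla_X\omega)(Z_j,\bZ_k)=0.
\end{equation}
Thus, up to the factor $2\im$, the components of $\nabla\omega$ are
the numbers
$$
a_{ijk}=\la\nabla_{Z_i}Z_j,Z_k\ra,\qquad
b_{ijk}=\la\nabla_{\bZ_i}Z_j,Z_k\ra
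$$
and their conjugates. Both arrays are skew in $j,k$. We put
$$
t_{ijk}=a_{ijk}+a_{jki}+a_{kij},\qquad h_k=\sum_{i\neq k}b_{iik},
$$
so that $t$ is alternating, and
$$
|a|^2=\sum_i\sum_{j<k}|a_{ijk}|^2,\qquad
|b|^2=\sum_i\sum_{j<k}|b_{ijk}|^2,
$$
$$
|t|^2=\sum_{i<j<k}|t_{ijk}|^2,\qquad |h|^2=\sum_k|h_k|^2.
$$
By (\ref{nabla}), these norms and the complex vector field
$H=\sum_kh_k\bZ_k$ do not depend on the frame, and
$\|\nabla\omega\|^2=4(|a|^2+|b|^2)$.

\medskip

The types that occur in the theorem are the following. We give the
usual definition of each, and then its transcription by
(\ref{nabla}).
\begin{itemize}
\item $\W_1$: $\nabla\omega$ is the real part of a $(3,0)$-form. That
is, $a$ is alternating and $b=0$.
\item $\W_2$: $d\omega=0$. As $d\omega$ is the cyclic sum of
$\nabla\omega$, this says that $t=0$ and $b=0$.
\item $\W_4$: $\nabla\omega$ is in the image of the adjoint of the
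contraction on the first two arguments, which is the map
$(a,b)\mapsto h$. That is, $a=0$ and
\begin{equation}\label{lee}
b_{ijk}=\delta_{ij}c_k-\delta_{ik}c_j\quad
\mbox{for some }c_1,\ldots,c_n.
\end{equation}
\item $\W_1\oplus\W_4$: $a$ is alternating and $b$ has the form
(\ref{lee}).
\end{itemize}

Finally, let
$R(X,Y,U,V)=\la\nabla_X\nabla_YU-\nabla_Y\nabla_XU-\nabla_{[X,Y]}U,V\ra$
and
$$
K=\sum_{i<j}R(\bZ_i,\bZ_j,Z_j,Z_i).
$$
This is a trace over $\Lambda^2T^{1,0}$, so it too is independent of
the frame.

\begin{lema}
On any almost-hermitian manifold,
$$K=\dv H+|h|^2+|t|^2-|a|^2.$$
\end{lema}

\pf We compute at a point $p$. Extend a unitary basis at $p$ by
parallel transport along the geodesics from $p$, using the unitary
connection obtained by projecting $\nabla$ to $T^{1,0}$. Then at $p$
every $\nabla_XZ_j$ lies in $T^{0,1}$. Since $T^{0,1}$ is isotropic,
$\la\nabla_YZ_j,\nabla_XZ_i\ra=0$ there, and so
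$$
\la\nabla_X\nabla_YZ_j,Z_i\ra=X\la\nabla_YZ_j,Z_i\ra .
$$
Also $\nabla_{\bZ_i}\bZ_j=\sum_k\bar a_{ijk}Z_k$ at $p$, whence
$$
[\bZ_i,\bZ_j]=\sum_k(\bar a_{ijk}-\bar a_{jik})Z_k
=\sum_k(\bar t_{ijk}-\bar a_{kij})Z_k .
$$
Substituting in the definition of $R$, we find
$$
R(\bZ_i,\bZ_j,Z_j,Z_i)=\bZ_i(b_{jji})+\bZ_j(b_{iij})
+\sum_k(\bar t_{ijk}-\bar a_{kij})\,a_{kij}.
$$
Now sum over $i<j$. The three terms $\bar t_{ijk}a_{kij}$ with a given
set of three distinct indices add up to $|t_{ijk}|^2$, so
$$
K=\sum_k\bZ_k(h_k)+|t|^2-|a|^2.
$$
On the other hand, at $p$,
$$
\dv Z_k=\sum_i\big(\la\nabla_{\bZ_i}Z_k,Z_i\ra
+\la\nabla_{Z_i}Z_k,\bZ_i\ra\big)=\sum_ib_{iki}=-h_k,
$$
and therefore $\dv H=\sum_k\bZ_k(h_k)-|h|^2$. \eop

From now on we assume, with $W$ denoting the Weyl tensor, that
\begin{itemize}
\item[$(*)$] either $n\geq3$ and $W=0$ ($g$ is conformally flat), or
$n=2$ and $W^+=0$ ($g$ is anti-self-dual).
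\end{itemize}

\note As in [BHS, Lemma 1], for $n=2$ the orientation that defines
$W^+$ is the one induced by the almost-complex structures under
consideration. The next lemma is the counterpart of that one.

\begin{lema}
Under the assumption $(*)$, $\ 4K=\dfrac{n-1}{2n-1}\,s$.
\end{lema}

\pf Recall [Be, Ch.~1] that
\begin{align*}
(R-W)(X,Y,U,V)={}&P(X,V)\la Y,U\ra+P(Y,U)\la X,V\ra\\
&-P(X,U)\la Y,V\ra-P(Y,V)\la X,U\ra,
\end{align*}
where $P=\frac1{2n-2}\big(Ric-\frac{s}{4n-2}\,g\big)$ has trace
$\frac s{4n-2}$. The Weyl tensor contributes nothing to $K$. For
$n\geq3$ it is zero. For $n=2$, write $\sqrt2Z_1=e_1-\im e_2$ and
$\sqrt2Z_2=e_3-\im e_4$; then
$$
2Z_1\wedge Z_2=(e_1\wedge e_3-e_2\wedge e_4)
-\im\,(e_1\wedge e_4+e_2\wedge e_3)
$$
is self-dual, so $W$ annihilates it. Hence, for $i\neq j$,
$$
R(\bZ_i,\bZ_j,Z_j,Z_i)=P(\bZ_i,Z_i)+P(\bZ_j,Z_j),
$$
and $K=(n-1)\sum_iP(\bZ_i,Z_i)=\frac{n-1}2\operatorname{tr}P$. \eop

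Integrating Lemma 1 over $M$ now gives:

\begin{cor}
If $M$ is compact and $(*)$ holds, then every orthogonal
almost-complex structure satisfies the two formulas {\rm(\ref{two})}.
\end{cor}

We come to the theorem.

\begin{teo}[Bor, Hern\'andez-Lamoneda, Salvai]
Let $(M^{2n},g)$ be compact and satisfy $(*)$. For every orthogonal
almost-complex structure $J$,
$$
E(J)\geq\frac{C_g}{n-1}\qquad\mbox{and}\qquad E(J)\geq-C_g.
$$
The cases of equality are exactly the following:
\begin{enumerate}
\item for $n=3$, $E(J)=C_g/(n-1)$ if and only if $J$ has type
$\W_1\oplus\W_4$;
\item for $n=2$ and for $n\geq4$, $E(J)=C_g/(n-1)$ if and only if $J$
has type $\W_4$;
\item for all $n$, $E(J)=-C_g$ if and only if $J$ has type $\W_2$.
\end{enumerate}
In particular, a structure $J_0$ of one of these types minimizes the
energy, and when such a $J_0$ exists every minimizer has the same
type.
\end{teo}

\pf By (\ref{two}),
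\begin{align}
E(J)+C_g&=4\int_M\big(|b|^2+|h|^2+|t|^2\big),\label{minus}\\
(n-1)E(J)-C_g&=4\int_M\big(n|a|^2-|t|^2\big)
+4\int_M\big((n-1)|b|^2-|h|^2\big).\label{plus}
\end{align}
The right side of (\ref{minus}) is non-negative, and is zero exactly
when $b=0$ and $t=0$. This gives the second inequality and case 3.

For (\ref{plus}) we use that
$|x_1+\cdots+x_m|^2\leq m(|x_1|^2+\cdots+|x_m|^2)$, with equality only
when all the $x_l$ coincide. Taking $m=n-1$,
$$
|h|^2\leq(n-1)\sum_k\sum_{i\neq k}|b_{iik}|^2\leq(n-1)|b|^2.
$$
Equality holds throughout if and only if $b_{iik}$ is the same for all
$i\neq k$ and the entries with three distinct indices vanish. This is
condition (\ref{lee}). Taking $m=3$,
$$
|t|^2\leq3\sum_{i<j<k}\big(|a_{ijk}|^2+|a_{jki}|^2+|a_{kij}|^2\big)
\leq3|a|^2.
$$
Equality holds throughout if and only if $a_{ijk}=a_{jki}=a_{kij}$ for
$i<j<k$ and the entries with a repeated index vanish, i.e.\ if and
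only if $a$ is alternating. For $n=2$ there are no triples $i<j<k$, so
$|t|^2=0$. Thus $n|a|^2-|t|^2\geq0$ for all $n\geq2$. It vanishes
exactly when $a$ is alternating if $n=3$, and exactly when $a=0$ if
$n\neq3$. This gives the first inequality and cases 1 and 2.

Lastly, the two lower bounds do not depend on $J$. So if $J_0$ attains
one of them, it is a minimizer, and every other minimizer attains the
same bound and hence has the same type. \eop

\section{Examples}

The following two minimizers are taken from [BHS]. In each case we
compute the energy directly and compare it with the bound
$C_g/(n-1)=\frac1{2n-1}\int_Ms$.

\subsection{$S^6$}

Let $\phi(X,Y,U)=\la X\times Y,U\ra$ be the 3-form of the Cayley cross
product on $\R^7$, and let $J_xX=x\times X$ on the unit sphere. Then
$\omega_x=\phi(x,\cdot,\cdot)$, so $\nabla\omega$ is the restriction
of $\phi$ to the sphere. It is alternating, and (\ref{nabla}) then
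forces $b=0$. Thus $J$ has type $\W_1$ and is a minimizer. In a
standard basis containing $x$, the form $\phi$ has seven terms with
coefficients $\pm1$, four of which do not involve $x$. Hence
$\|\nabla\omega\|^2=\frac14\cdot4\cdot3!=6$, which is $s/5$, as
$s=30$.

\subsection{Hopf manifolds}

The product $S^{2n-1}\times S^1$ is the quotient of
$\C^n\setminus\{0\}$ by a dilation, and its metric is $e^{2f}$ times
the flat one, with $f=-\log|z|$. For the standard complex structure,
the formula for the conformal change of $\nabla$ gives
$$
\la\nabla_XZ_j,Z_k\ra=Z_j(f)\la X,Z_k\ra-Z_k(f)\la X,Z_j\ra .
$$
So $a=0$ and (\ref{lee}) holds with $c_k=-Z_k(f)$. The structure has
type $\W_4$ and is a minimizer. Since $df$ has unit length,
$\|\nabla\omega\|^2=4(n-1)\sum_k|c_k|^2=2n-2$, which is $s/(2n-1)$, as
$s=(2n-1)(2n-2)$.

\section{References}

\mn [Be] A. Besse, {\it Einstein manifolds}, Springer, Berlin, 1987.

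\mn [BH] G. Bor and L. Hern\'andez-Lamoneda, {\it Bochner formulae for
orthogonal $G$-structures on compact manifolds}, Diff. Geom. Appl. 15
(2001), 265--286.

\mn [BHS] G. Bor, L. Hern\'andez-Lamoneda and M. Salvai, {\it
Orthogonal almost-complex structures of minimal energy}, Geom.
Dedicata 127 (2007), 75--85; arXiv:math/0609511.

\mn [Br] F. Brito, {\it Total bending of flows with mean curvature
correction}, Diff. Geom. Appl. 12 (2000), 157--163.

\mn [FZ] J. Fu and X. Zhou, {\it Scalar curvatures in almost Hermitian
geometry and some applications}, arXiv:1901.10130.

\mn [GH] A. Gray and L. Hervella, {\it The sixteen classes of almost
Hermitian manifolds and their linear invariants}, Ann. Mat. Pura Appl.
(4) 123 (1980), 35--58.

\mn [H] L. Hern\'andez-Lamoneda, {\it Curvature vs.\ almost-Hermitian
structures}, Geom. Dedicata 79 (2000), 205--218.

\mn [MC] F. Mart\'{\i}n Cabrera, {\it The exterior derivative of the
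Lee form of almost Hermitian manifolds}, arXiv:1802.07970.

\mn [MM] M. Micallef and J.D. Moore, {\it Minimal two-spheres and the
topology of manifolds with positive curvature on totally isotropic
two-planes}, Ann. of Math. 127 (1988), 199--227.

\mn [N] K. Niedzia\l omski, {\it An integral formula for Riemannian
$G$-structures with applications to almost Hermitian and almost
contact structures}, arXiv:1706.08294.

\mn [Wa] P. Walczak, {\it An integral formula for a Riemannian
manifold with two orthogonal complementary distributions}, Colloq.
Math. 58 (1990), 243--252.

\end{document}
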